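\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\GG}[1]{\ensuremath{#1\textup{\textsf{-GG}}(S)}}
\newcommand{\DG}[1]{\ensuremath{#1\textup{\textsf{-DG}}(S)}}

\title{9-Gabriel graphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two points of a finite planar set are adjacent in its \emph{$k$-Gabriel graph} if the closed disk with these points as a diameter contains at most $k$ further points of the set. We prove that the 9-Gabriel graph of any set of at least three points contains a Euclidean bottleneck Hamiltonian cycle, and we give a set of 21 points whose 8-Gabriel graph contains no such cycle. This lowers the best known order that guarantees Hamiltonicity from 10 to 9. It also shows that the order needed for a bottleneck cycle, previously known to lie between 8 and 10, is exactly 9.
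\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n\geq 3$ points in the plane, not necessarily in general position. Many proximity graphs on $S$ join two points when some region attached to them is empty, and their higher-order versions tolerate a few points in that region. In the \emph{$k$-Gabriel graph} $\GG{k}$, two points $p,q\in S$ are adjacent if the closed disk with diameter $pq$ contains at most $k$ other points of $S$. In the \emph{$k$-Delaunay graph} $\DG{k}$, any closed disk whose boundary passes through $p$ and $q$ may be used instead. Hence $\GG{k}\subseteq\DG{k}$, and both graphs grow with $k$.

For $k=0$ these graphs can fail to be Hamiltonian, as shown by Dillencourt~\cite{Dil}. Chang, Tang and Lee~\cite{CTL} proved a theorem on relative neighborhood graphs which implies that $\GG{19}$ is always Hamiltonian. Abellanas \textit{et al.}~\cite{Abe} reduced the order to 15, and conjectured that $\DG{1}$ is always Hamiltonian. Kaiser, Saumell and Van Cleemput~\cite{KSV} proved that $\GG{10}$ is always Hamiltonian and that $\GG{1}$ need not be. As far as we know, 10 has remained the best upper bound for both Gabriel and Delaunay graphs. Bose \textit{et al.}~\cite{BCSS} obtained bounds for the variants in which the disk is replaced by another convex shape.

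The proofs in~\cite{Abe,CTL,KSV} produce a \emph{bottleneck Hamiltonian cycle}, that is, a Hamiltonian cycle of the complete graph on $S$ whose longest edge is as short as possible. Biniaz, Maheshwari and Smid~\cite{BMS} showed that $\GG{7}$ may contain no such cycle, which left 8, 9 and 10 as candidates for the smallest order that always suffices. In the same paper they settled the analogous problem for bottleneck perfect matchings, where the answer is 9. Our main result is the following.

\begin{theorem}\label{thm:main}
For every set $S$ of $n\geq 3$ points in the plane, $\GG{9}$ contains a bottleneck Hamiltonian cycle of $S$. In particular, $\GG{9}$ and $\DG{9}$ are Hamiltonian.
\end{theorem}

Section~\ref{sec:proof} contains the proof. We use the extremal cycle introduced in~\cite{CTL}, the distance inequalities of~\cite{Abe,KSV}, and a variant of the radial projection of~\cite{KSV}. To these we add further exchanges of edges and a weighted count of angles, which uses both neighbors on the cycle of each point in a disk. In Section~\ref{sec:remarks} we show that the first assertion of Theorem~\ref{thm:main} is false with 8 in place of 9, even for Delaunay graphs.

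\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

List the edge lengths of each Hamiltonian cycle on $S$ in nonincreasing order. Following~\cite{CTL}, choose a cycle $m$ whose list is lexicographically smallest. It is a bottleneck cycle. Suppose, for a contradiction, that some edge $xy$ of $m$ is not in $\GG{9}$. We choose coordinates with $x=(-1,0)$ and $y=(1,0)$, and we mark ten points of $S\setminus\{x,y\}$ in the closed unit disk. We call them \emph{hubs}.

We write $|pq|$ for the distance between $p$ and $q$, and $|p|$ for the distance from $p$ to the origin $o$. The angle $poq$ is denoted by $\angle(p,q)$. All angles are measured in degrees.

Call a Hamiltonian cycle \emph{optimal} if its list is lexicographically smallest after all lengths below 2 have been replaced by 0. The cycle $m$ is optimal, and this is the only minimality property that we use. The lemmas below therefore hold for any optimal cycle with an edge of length 2 and ten hubs in the disk of that edge. If another Hamiltonian cycle is obtained from $m$ by replacing some edges, one of which is $xy$, then optimality gives:
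\begin{equation}\label{eq:exchange}
\text{some new edge is at least as long as the longest removed edge.}
\end{equation}

Number the hubs $u_1,\dots,u_{10}$ along the path $m-xy$ from $y$ to $x$. Let $s_i$ and $t_i$ be the predecessor and the successor of $u_i$ on this path. We call them the \emph{ends} of $u_i$. For an end $p$ of a hub $u$, put
\[
r(p)=\max\{2,|pu|\}.
\]
We treat $t_i$ and $s_{i+1}$ as different ends even if they are the same point. We also put $r(x)=r(y)=2$, and we say that $p$ and $q$ are \emph{far} if $|pq|\geq\max\{r(p),r(q)\}$. An end $s_i$ is \emph{special} if it is not far from $y$, and an end $t_i$ is \emph{special} if it is not far from $x$.

Reversing the path interchanges $x$ with $y$ and $s_i$ with $t_{11-i}$. Every statement below thus has a symmetric version. Part (a) of the first lemma is taken from~\cite{Abe,KSV}.

\begin{lemma}\label{l:exchange}
\textup{(a)} The points $x,s_1,\dots,s_{10}$ are pairwise far, and so are $y,t_1,\dots,t_{10}$. Moreover, $s_i$ and $t_j$ are far whenever $i\leq j$.

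If $s_j$ is special and $i<j$, then the following also hold.
\begin{enumerate}
\item[\textup{(b)}] $|s_iu_j|\geq 2$ and $|t_iu_j|\geq 2$.
\item[\textup{(c)}] $t_i$ is far from $s_l$ for every $l>j$.
\item[\textup{(d)}] If $t_i$ is special, then $u_iu_j$ is a diameter of the unit circle, and replacing the edges $xy$, $u_it_i$, $s_ju_j$ by $u_iu_j$, $xt_i$, $s_jy$ gives an optimal cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[p,q]$ be the subpath of $m-xy$ traversed from $p$ to $q$. We describe a cycle by listing subpaths in cyclic order. Every hub is at distance less than 2 from both $x$ and $y$. Part (a) follows by symmetry and by applying~\eqref{eq:exchange} to
\[
[s_i,y][u_i,x],\qquad [y,s_i][s_j,u_i][x,u_j]\ \ (i<j),\qquad [y,s_i][t_j,x][u_i,u_j]\ \ (i\leq j).
\]
In particular, no end is a hub.

The remaining cycles omit $xy$ and $s_ju_j$ and use the edge $ys_j$. As $s_j$ is special, this edge is shorter than the longest removed edge. For (b), apply~\eqref{eq:exchange} to
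\[
[s_i,y][s_j,u_i][x,u_j]\qquad\text{and}\qquad [u_i,y][s_j,t_i][u_j,x].
\]
For (c), note that $|u_lu_i|<2$ or $|u_lu_j|<2$, and use, respectively,
\[
[u_i,y][s_j,t_i][s_l,u_j][x,u_l]\qquad\text{or}\qquad [u_i,y][s_j,t_i][s_l,u_j][u_l,x].
\]
The cycle in (d) is $[u_j,x][t_i,s_j][y,u_i]$. Only $u_iu_j$ can be the edge given by~\eqref{eq:exchange}. So $|u_iu_j|=2$, the longest removed edge has length 2, and the other two new edges are shorter than 2. Hence the new cycle is optimal.
\end{proof}

We now convert distances into angles. Every end $p$ satisfies $|p|\geq1$, since it is far from $x$ or from $y$. Put
\[
\sigma(p)=|p|-r(p)+2.
\]
Then $1\leq\sigma(p)\leq\min\{|p|,3\}$, and we call any number between $\sigma(p)$ and $\min\{|p|,3\}$ an \emph{admissible radius} of $p$. The same definitions apply to $x$ and $y$. For $\rho,\rho'\in[1,3]$, let
\[
\theta(\rho,\rho')=\arccos\frac{\rho^2+\rho'^2-4}{2\rho\rho'}.
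\]

\begin{lemma}\label{l:angle}
Let $p$ and $q$ be far, with admissible radii $\rho$ and $\rho'$. Then $\angle(p,q)\geq\min\{60,\theta(\rho,\rho')\}$. If $\rho'=|q|$, then $\angle(p,q)\geq\theta(\rho,\rho')$.
\end{lemma}

\begin{proof}
Move $p$ towards $o$ by $\lambda=|p|-\rho\leq r(p)-2$, and move $q$ towards $o$ by $\lambda'=|q|-\rho'\leq r(q)-2$. If $\angle(p,q)\leq60$ or $\lambda'=0$, then $p-q$ changes by a vector of length at most $\max\{\lambda,\lambda'\}$. The moved points are then at distance at least 2, and the law of cosines applies.
\end{proof}

Since $\theta(\rho,1)>90$ for $\rho<\sqrt3$, Lemma~\ref{l:angle} shows that
\begin{equation}\label{eq:special}
\text{every end $p$ with $\sigma(p)<\sqrt3$ is special.}
\end{equation}

We use two elementary properties of $\theta$ without further comment. First, $\theta(\rho,A)$ decreases with $\rho$ when $A\leq2$. Second, as functions of $\rho$ on an interval, both $\theta(\rho,A)$ and $\theta(\rho,A)+\theta(\rho,B)$ attain their minimum at an endpoint. Indeed, the derivative of $\theta(\rho,A)$ in radians is $-(\cot P_A)/\rho$, where $\cos P_A=(\rho^2+4-A^2)/(4\rho)$. The sum $\cot P_A+\cot P_B$ has the sign of $\cos P_A+\cos P_B$, and this sign can only change from negative to positive.

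Put $\eta=\theta(3,3)$ and $q_0=5+2\sqrt3$. We have $\theta(1,3)=0$, $\theta(1,1)=180$ and $\theta(2,2)=60$. The other values that we need are listed below, rounded down.
\[
\begin{array}{ll|ll|ll}
\eta & 38.942 & \theta(3,1.4) & 34 & \theta(1.16,\sqrt3) & 85\\
\theta(3,\sqrt{q_0}) & 39.527 & \theta(3,1.16) & 24.25 & \theta(1.16,1.8) & 81.9\\
\theta(3,\sqrt{7.4}) & 40.560 & \theta(1,1.16) & 135.4 & \theta(1.16,1.85) & 79.6\\
\theta(3,1.85) & 40.64 & \theta(1,1.49) & 105.17 & \theta(\sqrt3,\sqrt3) & 70.5\\
\theta(3,1.8) & 40.273 & \theta(1,1.8) & 86.177 & \theta(\sqrt3,\sqrt{7.4}) & 47\\
\theta(3,\sqrt3) & 39.66 & \theta(1.16,1.16) & 119 & \theta(\sqrt{7.4},\sqrt{7.4}) & 43\\
\theta(3,1.49) & 36.13 & \theta(1.16,1.4) & 102 & \theta(\sqrt{q_0},\sqrt{q_0}) & 40.207
\end{array}
\]

An end $p$ is \emph{large} if $|p|\geq\sqrt3$, and \emph{small} otherwise.

\begin{lemma}\label{l:nine}
Two large ends that are far make an angle of at least $\eta$, so at most nine large ends are pairwise far. If an end $q$ is far from each of nine pairwise far large ends, then $|q|<1.16$.
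\end{lemma}

\begin{proof}
The minimum of $\theta$ on $[\sqrt3,3]^2$ is $\eta>36$, which gives the first statement. Nine such ends leave angular gaps of at most $360-8\eta$, so one of them makes an angle of less than $24.24$ with $q$. But $\theta>24.25$ on $[\sqrt3,3]\times[1.16,3]$.
\end{proof}

The next lemma is immediate from Lemma~\ref{l:exchange}(d) unless two hubs are antipodal. For that case we use, as in~\cite{KSV}, a theorem of Fodor~\cite{Fod}: a circle enclosing twelve unit disks with disjoint interiors has radius greater than $4.029$.

\begin{lemma}\label{l:petal}
For $1\leq i\leq9$, at least one of $t_i$ and $s_{i+1}$ is large.
\end{lemma}

\begin{proof}
Suppose that $t=t_i$ and $s=s_{i+1}$ are small. By~\eqref{eq:special} and Lemma~\ref{l:exchange}(d), $v=u_{i+1}$ is a unit vector and $u_i=-v$. The ten ends in $F=\{s_1,\dots,s_i,t_{i+1},\dots,t_{10}\}$ are pairwise far, and each is far from both $t$ and $s$. By Lemma~\ref{l:exchange}(a), (b) and symmetry, the ends in each column below are at distance at least 2 from the two unit vectors beneath them:
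\[
\begin{array}{c|c|c|c}
t & s_1,\dots,s_i & s & t_{i+1},\dots,t_{10}\\ \hline
y,\ v & -y,\ v & -y,\ -v & y,\ -v
\end{array}
\]
A small end at distance at least 2 from a unit vector has negative inner product with it. So the small ends of the four columns lie, in this cyclic order, in the four open cones cut out by the lines $y^\perp$ and $v^\perp$.

By Lemma~\ref{l:nine}, $F$ contains a small end $f$. If it is the only one, the same lemma gives $|f|,|t|<1.16$. Each of $f$ and $t$ then makes an angle greater than 135 with both of its unit vectors. It follows that $\angle(-y,v)<90$ and $\angle(y,v)<90$, which is absurd. So $F$ contains a second small end $f'$. We claim that $|st|\geq2$.

Suppose that $f$ and $f'$ lie in opposite cones. Each of the two angles between $s$ and $t$ contains one of them, so
\[
\angle(s,t)\geq\theta(|s|,\sqrt3)+\theta(|t|,\sqrt3)\geq\arcsin\frac1{|s|}+\arcsin\frac1{|t|}.
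\]
Here we used $(\rho^2-1)/(2\sqrt3\rho)\leq\sqrt{\rho^2-1}/\rho$ for $1\le\rho\le\sqrt3$. Thus the unit disks centered at $s$ and $t$ have disjoint interiors.

Suppose that $f$ and $f'$ lie in the same cone. Its angle is $\angle(y,v)$, which is therefore greater than $\theta(\sqrt3,\sqrt3)=\arccos\frac13$. In rotated coordinates, $\{y,v\}=\{(c,\pm d)\}$ with $c,d>0$ and $d^2>\frac13$. Write $t=(-g,\pm h)$ with $h\geq0$. Then $h<cg/d$ and $(g+c)^2+(h-d)^2\geq4$. The left-hand side is convex in $h$. It equals $g^2+2cg+1$ at $h=0$ and $g^2/d^2+1$ at $h=cg/d$, and both values are less than 4 if $g<1$. So the first coordinate of $t$ is at most $-1$. Likewise, that of $s$ is at least 1. This proves the claim.

Finally, move every point of $F$ of norm greater than 3 radially to norm 3. By the claim and Lemma~\ref{l:angle}, the resulting points together with $s$ and $t$ are the centers of twelve unit disks packed in a circle of radius 4. This contradicts Fodor's theorem.
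\end{proof}

From now on we write $a=s_1$ and $b=t_{10}$. By Lemma~\ref{l:exchange}(a), each of these two ends is far from every other end.

\begin{lemma}\label{l:central}
We have $|a|,|b|<1.16$, and consequently $\angle(a,y)<45$ and $\angle(b,x)<45$. Moreover, $t_i$ and $s_j$ are not both special if $i<j\leq9$.
\end{lemma}

\begin{proof}
For $i=1,\dots,9$, select $t_i$ if it is large, and $s_{i+1}$ otherwise. By Lemma~\ref{l:petal}, the selected ends are large. They are also pairwise far. Indeed, the only pairs not covered by Lemma~\ref{l:exchange}(a) are $t_i,s_{l+1}$ with $i<l$. For such a pair $t_l$ is small, hence special, and the symmetric version of Lemma~\ref{l:exchange}(c) applies. Lemma~\ref{l:nine} now gives $|a|,|b|<1.16$. It follows that $\angle(a,x)$ and $\angle(b,y)$ exceed 135.

Suppose that $t_i$ and $s_j$ are special, with $i<j\leq9$. Apply what we have just proved to the optimal cycle of Lemma~\ref{l:exchange}(d). Here $u_j$ and $u_i$ play the roles of $y$ and $x$, while $x$ and $y$ become hubs. The first hub is $u_{j+1}$, so $|s_{j+1}|<1.16$. But $x$, $a$ and $s_{j+1}$ are pairwise far, so their three angles add up to more than $135+135+119>360$.
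\end{proof}

We call $s_i$ and $t_i$ \emph{core ends} if $2\leq i\leq9$. For $2\leq j\leq9$, the \emph{ring}
\[
R_j=\{s_2,\dots,s_j,t_j,\dots,t_9\}
\]
consists of nine pairwise far core ends. Two core ends lie in a common ring unless they are $t_i$ and $s_j$ with $i<j$.

\begin{lemma}\label{l:ring}
Let $z,z'$ be distinct members of a ring, with $\sigma(z)\leq\sigma(z')$. Then $\sigma(z')\geq1.8$. If $\sigma(z)<\sqrt3$, then $\sigma(z')\geq1.85$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\rho=\sigma(z)$ and $\rho'=\sigma(z')$ are the two smallest values of $\sigma$ in the ring. The other seven members then have $\sigma\geq\sqrt3$. Indeed, three members with $\sigma<\sqrt3$, together with $a$ and $b$, would need a total angle of at least $\min\{4\cdot85+60,\ 119+2\cdot85+2\cdot60\}>360$.

Put $X=\theta(3,\rho)+\theta(3,\rho')$ and $Y=\theta(1.16,\rho)+\theta(1.16,\rho')$. Either $\rho,\rho'<1.8$, or $\rho<\sqrt3$ and $\rho'<1.85$. In both cases the table gives $X+Y>244$.

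The rays from $o$ through $z$ and $z'$ bound two sectors $\Gamma$ and $\Gamma'$. One of them, say $\Gamma$, contains at least four of the other seven members, so its angle is at least $X+3\eta$. A sector containing $a$ or $b$ has angle at least $Y$. Since $X+Y+3\eta>360$, both $a$ and $b$ lie in $\Gamma$, and so the angle of $\Gamma$ is at least $Y+119$. A sector containing one of the seven members has angle at least $X$. Since $X+Y+119>360$, all seven lie in $\Gamma$, and so its angle is also at least $X+6\eta$.

By Lemma~\ref{l:angle}, the angle of $\Gamma'$ is at least 60. Therefore $Y\leq181$ and $X\leq300-6\eta<67$. The first inequality gives $\theta(1.16,\rho)\leq181-79.6<102$, so $\rho'\geq\rho>1.4$. But then $X>68$, a contradiction.
\end{proof}

Together with~\eqref{eq:special} and Lemma~\ref{l:central}, this shows that
\begin{equation}\label{eq:one}
\text{at most one core end has $\sigma<\sqrt3$.}
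\end{equation}

Consecutive members of a ring are 40 degrees apart on average, which is only slightly more than $\eta$. We gain the difference from the fact that the two ends of a hub cannot both have $\sigma$ close to 3. Define the \emph{weight} of a large end $p$ by
\[
w(p)=\begin{cases}
20.1+1.26\,(q_0-\sigma(p)^2) & \text{if } q_0\leq\sigma(p)^2\leq9,\\
20.1+0.97\,(q_0-\sigma(p)^2) & \text{if } 7.4\leq\sigma(p)^2\leq q_0,\\
21.13 & \text{if } \sigma(p)^2<7.4 \text{ and } |p|\geq1.85,\\
20.84 & \text{if } 1.8\leq|p|<1.85,\\
20.23 & \text{if } \sqrt3\leq|p|<1.8.
\end{cases}
\]
The smallest possible weight is $w_0=19.4247\ldots$, attained at $\sigma(p)=3$. All weights are less than $21.133$.

\begin{lemma}\label{l:weight}
\textup{(a)} If the large ends $p$ and $p'$ are far, then $\angle(p,p')\geq w(p)+w(p')$.

\textup{(b)} Let $p$ and $p'$ be the two ends of a hub, with $|p|,|p'|\geq1.8$. Then $w(p)+w(p')>40.178$. If also $|p'|\geq1.85$, then $2w(p)+w(p')>59.908$.
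\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l:angle}, it suffices to find admissible radii with $\theta(\rho,\rho')\geq w(p)+w(p')$. If $\sigma(p)^2\leq7.4$, we take $\rho=\min\{|p|,\sqrt{7.4}\}$, and the table gives
\begin{equation}\label{eq:three}
\theta(\rho,3)\geq w(p)+w_0.
\end{equation}
Otherwise we take $\rho=\sigma(p)$. We choose $\rho'$ in the same way, and put $q=\rho^2$, $q'=\rho'^2$ and $d=q'-q$. In radians,
\begin{equation}\label{eq:der}
-\frac{\partial\theta}{\partial q'}=\frac{4+d}{2q'\sqrt H},\qquad\text{where } H=16q-(d-4)^2=8(q+q')-16-d^2.
\end{equation}

If $q,q'\leq7.4$, then $\theta(\rho,\rho')>43$, which is enough.

If $q\leq7.4\leq q'$, then~\eqref{eq:der} is at least $(4/7.4)/(8\sqrt{7.4})$ radians, which is more than $1.4$ degrees. Hence $\theta(\rho,\rho')\geq\theta(\rho,3)+1.4\,(9-q')$. Since $w(p')\leq w_0+1.26\,(9-q')$, the required inequality follows from~\eqref{eq:three}. The case $q'\leq7.4\leq q$ is the same.

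If $q,q'\geq7.4$, then $|d|\leq1.6$ and $H>99$. The logarithmic derivative of~\eqref{eq:der} with respect to $q'$ is
\[
\frac1{4+d}-\frac{4-d}{H}-\frac1{q'}\ \geq\ \frac1{4+d}-\frac{4-d}{99}-\frac1{7.4}\ \geq\ \frac1{5.6}-\frac{2.4}{99}-\frac1{7.4}\ >\ 0.
\]
So $\theta$ is concave in $q'$, and by symmetry in $q$. The weights are piecewise linear in these variables, so it is enough to check $q,q'\in\{7.4,q_0,9\}$. Pairs involving $7.4$ were treated above. For the other three, $\eta>2w_0$, $\theta(3,\sqrt{q_0})>w_0+20.1$ and $\theta(\sqrt{q_0},\sqrt{q_0})>40.2$.

(b) If $\sigma(p)^2<7.4$ or $\sigma(p')^2<7.4$, both inequalities follow from the definition of $w$ and the bound $w\geq w_0$. So assume that $\sigma(p)^2,\sigma(p')^2\geq7.4$.

Let $u$ be the hub, and let $e,e'$ be the unit vectors pointing from $u$ to $p,p'$. As $pp'$ is a longest side of the triangle $pup'$, we have $e\cdot e'\leq\frac12$. We also have $\sigma(p)\leq|u+2e|$. For $|pu|\geq2$ this is the triangle inequality. For $|pu|<2$ it holds because the norm is convex along the ray from $u$ through $p$ and $|p|>|u|$. Hence $\sigma(p)^2\leq5+4u\cdot e$, and similarly for $p'$. For $\lambda,\mu>0$ we obtain
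\[
\lambda\sigma(p)^2+\mu\sigma(p')^2\leq5(\lambda+\mu)+4\sqrt{\lambda^2+\lambda\mu+\mu^2}.
\]
Let $k\in\{1,2\}$, and let $c,c'\in\{1.26,0.97\}$ be the slopes that define $w(p),w(p')$. With $\lambda=kc$ and $\mu=c'$,
\[
kw(p)+w(p')\geq20.1(k+1)+2\sqrt3(\lambda+\mu)-4\sqrt{\lambda^2+\lambda\mu+\mu^2}.
\]
Among the four choices of slopes, the minimum is attained at $(c,c')=(1.26,0.97)$. It is $40.1782\ldots$ for $k=1$ and $59.9088\ldots$ for $k=2$.
\end{proof}

\begin{lemma}\label{l:count}
\textup{(a)} Some core end has norm less than $1.8$.

\textup{(b)} For $2\leq l\leq9$, we have $\max\{\sigma(s_l)^2,\sigma(t_l)^2\}>7.78$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:weight}(a), nine pairwise far large ends have total weight at most 180. We add the weights of two such sets and obtain a sum $W\leq360$. Write $h_i=w(s_i)+w(t_i)$ when both ends are large. Call a core end \emph{low} if it is large and has norm less than $1.8$. We have $h_i>40.178$ if neither end is low, and $h_i>20.23+19.424=39.654$ otherwise.

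Suppose first that all core ends are large. The rings $R_2$ and $R_9$ give
\[
W=\sum_{i=2}^9h_i+w(s_2)+w(t_9).
\]
By Lemma~\ref{l:ring}, the number $k$ of low ends is at most 2, and no hub has two of them. Thus
\[
W>40.178\,(8-k)+39.654\,k+2\cdot19.424=360.272-0.524\,k.
\]
In particular $k\geq1$, which proves (a).

Suppose next that a core end is small. By symmetry, let it be $s_j$. All other core ends are large by~\eqref{eq:one}. Replace $s_j$ by $t_{j-1}$ in $R_9$, and also in $R_2$ if $j=2$. By Lemmas~\ref{l:petal} and~\ref{l:exchange}(a), (c), we again have two sets of nine pairwise far large ends. Now
\[
W=\sum_{2\leq i\leq9,\ i\neq j}h_i+w(t_j)+w(t_{j-1})+w(t_9)+w(p),
\]
where $p=s_2$ if $j>2$ and $p=t_1$ if $j=2$. By Lemma~\ref{l:ring}, there is at most one low end, and it is some $t_i$ with $2\leq i<j$. This leaves three cases:
\[
\begin{array}{ll}
\text{no low end:} & W>7\cdot40.178+4\cdot19.424=358.942,\\
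i=j-1: & W>6\cdot40.178+39.654+20.23+3\cdot19.424=359.224,\\
i<j-1: & W>5\cdot40.178+39.654+59.908+3\cdot19.424=358.724.
\end{array}
\]
In the last line we used $h_{j-1}+w(t_{j-1})>59.908$. This follows from Lemma~\ref{l:weight}(b), because $|s_{j-1}|\geq1.85$ by Lemma~\ref{l:ring}.

In every case, our lower bound on $W$ exceeds $358.72$. Suppose that (b) fails for some $l$. Then each end of $u_l$ of norm at least $1.8$ has weight greater than $20.763$, and by Lemma~\ref{l:ring} there is such an end. The estimate used above for the term of $u_l$ was $40.178$, $39.654$, $59.908$ or, for the term $w(t_j)$, $19.424$. It can be raised to $41.526$, $40.993$, $62.289$ or $20.763$, respectively. The gain exceeds $1.33$, so $W>360$, a contradiction.
\end{proof}

Part (b) of Lemma~\ref{l:count} restricts where the two ends of a hub can lie.

\begin{lemma}\label{l:cross}
Let $2\leq j\leq9$ and $\rho=\min\{\sigma(s_j),\sigma(t_j)\}$.
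\begin{enumerate}
\item[\textup{(a)}] If $s_j$ is special, then $\angle(s_j,a)>45$ and $\angle(t_j,a)>45$.
\item[\textup{(b)}] If $\rho\geq\sqrt3$, then the segment $s_jt_j$ misses the ray from $o$ through $a$.
\item[\textup{(c)}] If $\rho\geq1.49$, then the segment $s_jt_j$ misses the line through $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s,t,u$ for $s_j,t_j,u_j$.

(a) By Lemma~\ref{l:exchange}(b), $|au|\geq2$. Hence $|u|\geq2-|a|$, and by the law of sines the vectors $a-u$ and $a$ make an angle of at most 30. Let $p\in\{s,t\}$. Since $p$ is far from $a$, we have $|pu|\leq|pa|$, that is,
\[
p\cdot(a-u)\leq\tfrac12(|a|^2-|u|^2)\leq2(|a|-1)<0.32.
\]
If $\angle(p,a)\leq45$, the left-hand side would be at least $2\cos75^\circ>0.5$.

For the other two parts we prove the following claim. \emph{Let $e\in\{x,y,a\}$ be far from both $s$ and $t$, and suppose that the segment $st$ meets the ray from $o$ through $e$ at a point $v$. Then $v=\lambda e$ with $0\leq\lambda<1$, and}
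\begin{equation}\label{eq:cross}
\sigma(s)^2+\sigma(t)^2\leq8+2|e|^2.
\end{equation}

The half-plane of points at least as close to $u$ as to $e$ contains $o$, $s$ and $t$, and hence the segment $ov$. It does not contain $e$, so $\lambda<1$. Put $\mu=1-\lambda$ and $A=|e|$, so that $1\leq A<1.16$. For $p\in\{s,t\}$, write $\sigma=\sigma(p)$ and $\delta=r(p)-2$. Then $|p|=\sigma+\delta$ and $|pe|\geq2+\delta$, which gives
\[
|pv|^2=\lambda|pe|^2+\mu|p|^2-\lambda\mu A^2\geq(2\lambda+\mu\sigma+\delta)^2-\lambda\mu\bigl(A^2-(\sigma-2)^2\bigr).
\]
The subtracted term is nonnegative. The square root of the right-hand side therefore grows with $\delta$ at rate at least 1. Comparing with $\delta=0$, we obtain
\[
|pv|\geq r(p)-2+\sqrt{B+\mu K_p},\qquad B=4+\mu^2A^2,\quad K_p=\sigma(p)^2-4-A^2.
\]
Note that $|K_p|\leq4A$, because $|\sigma(p)-2|\leq A$. If~\eqref{eq:cross} fails, then $K_t>-K_s$, and so
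\[
\Bigl(\sqrt{B+\mu K_s}+\sqrt{B+\mu K_t}\Bigr)^2>2B+2\sqrt{B^2-\mu^2K_s^2}\geq2B+2\sqrt{B^2-16\mu^2A^2}=16.
\]
This gives $|st|=|sv|+|vt|>r(s)+r(t)\geq|su|+|ut|$, which is impossible. The claim is proved.

(b) If the segment meets the ray, then by~\eqref{eq:cross} both $\sigma(s)^2$ and $\sigma(t)^2$ are at most $8+2\cdot1.16^2-3<7.78$. This contradicts Lemma~\ref{l:count}(b).

(c) By symmetry, suppose that the segment meets the ray from $o$ through $y$. If $s$ is not special, we apply~\eqref{eq:cross} with $e=y$. Both $\sigma(s)^2$ and $\sigma(t)^2$ are then at most $10-1.49^2<7.78$, contrary to Lemma~\ref{l:count}(b).

If $s$ is special, then (a) and $\angle(a,y)<45$ show that the segment also meets the ray through $a$, at some point $v$. By the claim, $v$ lies between $o$ and $a$. Moreover $2\leq|au|\leq|av|+|vu|\leq2|av|$, so $|v|<0.16$. Therefore
\[
r(s)+r(t)\geq|st|\geq\sqrt{|s|^2-0.16^2}+\sqrt{|t|^2-0.16^2}\geq|s|+|t|-0.06.
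\]
Thus $\sigma(s)+\sigma(t)\leq4.06$, so both values are at most $2.57$. Again this contradicts Lemma~\ref{l:count}(b).
\end{proof}

We can now complete the proof of the theorem. Let $z$ be a core end minimizing $\sigma$, and put $\rho=\sigma(z)$. By Lemma~\ref{l:count}(a) we have $\rho<1.8$, and by~\eqref{eq:one} all other core ends have $\sigma\geq\sqrt3$. By symmetry, we may assume that $z=s_c$ and that $z$ is not below the line $xy$. We make two observations.

\medskip
\noindent(A) \emph{No core end lies in the closed acute sector bounded by the rays from $o$ through $y$ and $a$.}

If $\rho<\sqrt3$, then $z$ is special, and Lemma~\ref{l:cross}(a) deals with the ends of $u_c$. In all other cases, Lemma~\ref{l:cross}(b), (c) shows that a hub with one core end in the sector has both ends there. The sector then has angle at least $\eta+\theta(3,|a|)$. However, its angle is at most $180-\theta(1,|a|)$, and $\theta(1,|a|)+\theta(3,|a|)>159$. This proves (A).

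\medskip
\noindent(B) \emph{Let $e\in\{x,a\}$. There are no core ends $p_1,\dots,p_7$ other than $z$ such that $z,p_1,\dots,p_7,e$ appear in this cyclic order around $o$, in either direction, and consecutive members of $z,p_1,\dots,p_7$ are far.}

Indeed, $\angle(p_7,e)\geq\theta(3,|e|)$. This is trivial for $e=x$, and follows from Lemma~\ref{l:angle} for $e=a$. Since $z$ is far from $e$, a full turn around $o$ would measure at least
\[
\theta(3,\rho)+6\eta+\theta(3,|e|)+\theta(|e|,\rho).
\]
For $\rho\in[1,1.8]$ and $|e|\in[1,1.16]$, the minimum is attained at a corner, namely at $\rho=1.8$ and $|e|=1$. It exceeds $40.273+6\cdot38.942+86.177=360.102$. This proves (B).

\medskip
By (A), and since $\angle(z,x)>86$, the end $z$ lies strictly above the line $xy$. Consider the other eight members of the ring $R_c$. Suppose that $\ell$ of them lie strictly below the line. Of the rest, suppose that $n_x$ lie angularly between $z$ and $x$, and $n_y$ between $z$ and $y$.

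Turning counterclockwise from $z$ to $a$ and using (A) and (B), we obtain $n_x+\ell\leq6$. Turning clockwise from $z$ to $x$, we obtain $n_y+\ell\leq6$. Since $n_x+n_y+\ell=8$, it follows that $n_x,n_y\geq2$. Hence
\[
180=\angle(z,x)+\angle(z,y)\geq\theta(1,\rho)+\theta(3,\rho)+\eta.
\]
For $\rho\leq1.49$ the right-hand side exceeds $180.2$, so $\rho>1.49$. Next,
\[
180\geq2\theta(3,\rho)+(n_x+n_y-2)\eta>72+(n_x+n_y-2)\eta,
\]
which forces $n_x=n_y=2$ and $\ell=4$.

As $\rho>1.49$, Lemma~\ref{l:cross}(c) shows that each of $u_2,\dots,u_9$ has both ends strictly on the same side of the line $xy$. Call an index \emph{lower} if both ends are below the line. The index $c$ is not lower. The four members of $R_c$ below the line are the ends $s_i$ with lower $i<c$ and the ends $t_i$ with lower $i>c$. If there is a lower $i<c$, take the largest one and put $p^*=t_i$. Otherwise, take the smallest lower $i$ and put $p^*=s_i$. By Lemma~\ref{l:exchange}(a), $p^*$ is far from those four members. So we have five pairwise far core ends below the line.

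If $p^*$ is not the first of the five met when turning counterclockwise from $x$, then the two members of $R_c$ between $z$ and $x$, followed by these five ends, contradict (B) with $e=a$. If $p^*$ is the first, then the two members between $z$ and $y$, followed by the five ends in clockwise order, contradict (B) with $e=x$. Therefore every edge of $m$ belongs to $\GG{9}$, and Theorem~\ref{thm:main} is proved.

\section{Concluding remarks}
\label{sec:remarks}

We now show that the order 9 is best possible for bottleneck cycles. In the spirit of the examples in~\cite{BMS,KSV}, we surround the disk of one edge by points that are too far apart to be joined to each other. Two close pairs of points let the cycle pass around the endpoints of that edge.

\begin{proposition}\label{p:lower}
There is a set $S$ of 21 points such that $\GG{8}$ contains no bottleneck Hamiltonian cycle of $S$.
\end{proposition}

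\begin{proof}
Let $S$ consist of $x=(-100,0)$, $y=(100,0)$ and the sets
\begin{align*}
U&=\{(0,99),\ (\pm10,\pm99),\ (\pm98,\pm19)\},\\
V&=\{(0,\pm297),\ (\pm178,\pm201),\ (\pm297,\pm38)\},
\end{align*}
with all choices of signs. The nine points of $U$ lie in the disk with diameter $xy$, so $xy$ is not an edge of $\GG{8}$. Consider the Hamiltonian cycle
\begin{gather*}
y,\ (0,99),\ (0,297),\ (-10,99),\ (-178,201),\ (-98,19),\ (-297,38),\\
(-297,-38),\ (-98,-19),\ (-178,-201),\ (-10,-99),\ (0,-297),\ (10,-99),\\
(178,-201),\ (98,-19),\ (297,-38),\ (297,38),\ (98,19),\ (178,201),\ (10,99),\ x.
\end{gather*}
Apart from $|xy|^2=40000$, its squared edge lengths take the values 5776, 19801, 21901, 38628, 39204, 39304, 39524 and 39962. So no edge of a bottleneck cycle is longer than 200.

Partition $S\setminus U$ into ten groups: the pairs $\{(297,\pm38)\}$ and $\{(-297,\pm38)\}$, and eight single points. Any two points of different groups, except $x$ and $y$, are more than 200 apart. Indeed, up to symmetry the closest such pairs are the consecutive ones in the sequence $y$, $(297,38)$, $(178,201)$, $(0,297)$, with squared distances 40253, 40730 and 40900. Deleting $U$ from a Hamiltonian cycle leaves at most nine paths, so some edge of the cycle joins two different groups. In a bottleneck cycle, this edge must be $xy$.
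\end{proof}

The example extends to Delaunay graphs. Add the eighteen points $(100,\pm j/50)$, $1\leq j\leq9$, to the group of $y$, and visit them directly after $y$. The same argument shows that every bottleneck cycle uses $xy$. Consider a disk with $x$ and $y$ on its boundary and center $(0,h)$. If $|h|\leq0.1$, it contains $U$. Otherwise it contains nine of the new points. So $xy$ is not an edge of the 8-Delaunay graph.

Thus 9 is the smallest order that guarantees a bottleneck Hamiltonian cycle, for both Gabriel and Delaunay graphs. We have not determined the smallest $k$ for which all $k$-Gabriel graphs are Hamiltonian. By Theorem~\ref{thm:main} and~\cite{KSV}, it lies between 2 and 9. Proposition~\ref{p:lower} shows that any further reduction of the upper bound has to use cycles that are not bottleneck cycles.

\begin{thebibliography}{9}

\bibitem{Abe}
M.~Abellanas, P.~Bose, J.~Garc\'{\i}a, F.~Hurtado, C.~M. Nicol\'as, P.~Ramos,
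On structural and graph theoretic properties of higher order Delaunay graphs,
\textit{Internat. J. Comput. Geom. Appl.} 19 (2009), 595--615.

\bibitem{BMS}
A.~Biniaz, A.~Maheshwari, M.~Smid,
Bottleneck matchings and Hamiltonian cycles in higher-order Gabriel graphs,
\textit{Inform. Process. Lett.} 153 (2020), 105869. Preliminary version in EuroCG 2016.

\bibitem{BCSS}
P.~Bose, P.~Cano, M.~Saumell, R.~I. Silveira,
Hamiltonicity for convex shape Delaunay and Gabriel graphs,
\textit{Comput. Geom.} 89 (2020), 101629.

\bibitem{CTL}
M.~S. Chang, C.~Y. Tang, R.~C.~T. Lee,
20-relative neighborhood graphs are Hamiltonian,
\textit{J. Graph Theory} 15 (1991), 543--557.

\bibitem{Dil}
M.~B. Dillencourt,
A non-Hamiltonian, nondegenerate Delaunay triangulation,
\textit{Inform. Process. Lett.} 25 (1987), 149--151.

\bibitem{Fod}
F.~Fodor,
The densest packing of 12 congruent circles in a circle,
\textit{Beitr\"age Algebra Geom.} 41 (2000), 401--409.

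\bibitem{KSV}
T.~Kaiser, M.~Saumell, N.~Van Cleemput,
10-Gabriel graphs are Hamiltonian,
\textit{Inform. Process. Lett.} 115 (2015), 877--881. arXiv:1410.0309.

\end{thebibliography}

\end{document}
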